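\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{\bf Efficient Cox Regression on the Plane\\ and in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simple and generalized Lehmann models carry Cox regression over to paired failure times while leaving the baseline dependence unspecified. Their existing estimators are known to be asymptotically normal when censoring is independent of both the failure times and the covariates, and no efficiency result is available. We construct an estimator that attains the semiparametric information bound, jointly for the regression coefficients and the baseline functions, when censoring is only conditionally independent given the covariates. The result holds for any number of failure times and for dependence of either or of changing sign. It uses no model for the censoring, no choice of link function, and no smoothness of the baseline densities. A recursive Breslow-type estimator is first corrected by a ridge regression on its own residual processes, and these processes are shown to account for all of its excess variance. Asymptotic normality and consistent variance estimation hold throughout the identified model. Efficiency is proved when the densities are bounded away from zero and infinity.
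\end{abstract}

\noindent\textbf{Keywords:} Covariate-dependent censoring, Infinitesimal jackknife, Lehmann model, Multivariate failure times, Semiparametric efficiency

\section{Introduction}

Two properties account for much of the appeal of the partial likelihood estimator of \citet{cox}. It remains valid when censoring depends on the covariates in an unknown way, and it is semiparametrically efficient. For correlated failure times, such as the times to loss of the two eyes of a patient, one would like an estimator with the same two properties.

\citet{tl25} recently introduced the generalized Lehmann model, in which the two marginal log survival functions and their interaction each receive a Cox-type multiplier. They fit it in two steps using pseudo-observations \citep{akr,tl24}. Their main result, Theorem~2, gives consistency and asymptotic normality when the censoring times are independent of the failure times \emph{and} of the covariates, for a fixed link function that must match the sign of the dependence. They name efficiency, covariate-dependent censoring and higher dimensions as directions for further work.

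Other methods address parts of this problem. Pseudo-observations can accommodate covariate-dependent censoring if the censoring distribution is modeled \citep{opp19}, and the locally efficient estimators of \citet{vhr} also rest on working models. \citet{pz} allow conditionally independent censoring, but in a different model, specified through single and double failure hazards. Efficiency is delicate even without covariates. The estimator of \citet{dab} is inefficient \citep{gvw}, and the repaired maximum likelihood estimator of \citet{vdl} was proved efficient for censoring times that are discrete or always observed.

In this paper, we obtain both properties for the Lehmann models, in every dimension. Theorem~\ref{thm:initial} gives a $\sqrt n$-consistent and asymptotically Gaussian estimator under conditionally independent censoring. Theorem~\ref{thm:main}, the main result, shows that an explicit linear correction of it attains the information bound. The bound does not change if the censoring distribution is known. Hence no regular estimator does better even under the stronger censoring assumption of \citet{tl25}. In return, we use the model on the whole observation window, whereas pseudo-observations need it only at the selected time points.

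Several ingredients are borrowed. The first estimator extends those of \citet{breslow} and \citet{cf82}. It uses cumulative residuals \citep{lwy} in a minimum distance criterion, as in \citet{dl}. Ridge regularization of a continuum of moments is due to \citet{cf00}, and the principle that moments which span the right space yield efficiency is that of \citet{newey}. Our expansions build on the bounded variation calculus of \citet{gvw} and are in the spirit of \citet{opp17}. The new elements are the estimators, a system of residuals that is affine in the log survival function, and the proof that this system spans (Proposition~\ref{prop:span}).

\section{Preliminaries}

Let $T=(T_1,\ldots,T_d)$ be positive failure times and $Z\in\mathbb R^p$ a covariate vector. Follow-up is confined to $\R=\prod_j[0,\tau_j]$, so the censoring vector $C$ takes values in $\R$. Its coordinates may coincide and may have atoms. We observe $n$ independent copies of $O=(X,\Delta,Z)$, where $X_j=\min(T_j,C_j)$ and $\Delta_j=\one(T_j<C_j)$. The law of $O$ is $P$ and the empirical law is $\Pn$. Inequalities between vectors are coordinatewise.

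The letters $I,J,K$ denote subsets of $\{1,\ldots,d\}$, and $t_I$ is the corresponding subvector of $t$. Put
\[
N_j(s)=\Delta_j\one(X_j<s),\qquad Y_j(s)=\one(X_j\ge s),\qquad Y_I(t)=\prod_{j\in I}Y_j(t_j),
\]
and $H_K(t)=Y_{K^c}(t)\prod_{j\in K}N_j(t_j)$. We write $\partial_K$ for the mixed derivative and $\dd_K$ for the Stieltjes differential in the coordinates $K$, with $\dd_\emptyset g=g$. An integral of such differentials runs over $[0,t_j)$ in each differentiated coordinate $j$, the others being held at $t$; see Appendix~\ref{app:bv}.

Let $S(t\mid z)=\Pr(T>t\mid Z=z)$, $L=\log S$ and $f_J=(-1)^{|J|}\partial_JS$. Thus $f_J$ is the density of failing at $t_J$ in the coordinates $J$ while surviving past $t_{J^c}$ in the others.

\section{The models}

\subsection{The Lehmann models in $d$ dimensions}

We assume that, for $t\in\R$,
\begin{equation}\label{eq:model}
L(t\mid z)=\sum_{I\ne\emptyset}e^{\gamma_I^Tz}A_I(t_I),\qquad A_I(t_I)=\int_{[0,t_I]}a_I(u)\,du,
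\end{equation}
where the $a_I$ are unknown integrable functions. For $d=2$ this is the generalized Lehmann model. The coefficients $\gamma_{\{1\}},\gamma_{\{2\}},\gamma_{\{1,2\}}$ are the $\alpha,\beta,\gamma$ of \citet{tl25}, the functions $-A_{\{j\}}$ are the baseline cumulative hazards, and $A_{\{1,2\}}=\log\{S^0/(S^0_{T_1}S^0_{T_2})\}$.

We allow coefficients to be shared. List the nonempty sets $I$ in order of increasing size, partition them into prespecified classes, and let $\gamma_I$ be constant on each class. The first set of each class is called \emph{leading}. One class gives the simple Lehmann model, and classes of size one give the generalized model. The parameter $\eta$ collects all the $\gamma_I$ and $A_I$, and is regarded as a bounded function with the supremum norm.

\subsection{The corresponding residual processes}

For $J\ne\emptyset$ define
\begin{equation}\label{eq:res}
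R_J(t;L)=H_J(t)-\sum_{K\subset J\setminus\{\min J\}}(-1)^{|J\setminus K|}\int \dd_KH_K\;\dd_{J\setminus K}L(\cdot\mid Z),
\end{equation}
and write $R_J(t)$ when $L$ is the true function. For $d=2$,
\begin{align*}
\dd_1R_{\{1\}}&=Y_2\,(\dd N_1+Y_1\,\dd_1L),\qquad \dd_2R_{\{2\}}=Y_1\,(\dd N_2+Y_2\,\dd_2L),\\
\dd_{12}R_{\{1,2\}}&=(\dd N_1+Y_1\,\dd_1L)\,\dd N_2-Y_1Y_2\,\dd_{12}L .
\end{align*}
The double failure hazard is quadratic in $L$, but these residuals are affine in $L$.

\begin{proposition}\label{prop:res}
If $T$ and $C$ are independent given $Z$, then $E\{R_J(t)\mid C=c,Z=z\}=0$ for all $J$, $t$ and $c$.
\end{proposition}

The proof is in Appendix~\ref{app:bv}.

\subsection{Regularity conditions}

\begin{enumerate}
\item[(C1)] Model \eqref{eq:model} holds, $T$ and $C$ are independent given $Z$, and $Z$ lies in a known bounded box $\mathcal Z$.
\item[(C2)] $\Pr(X=\tau)>0$ and $\mathrm{Var}(Z\mid X=\tau)$ is nonsingular.
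\item[(C3)] $A_I\not\equiv0$ for every leading $I$.
\item[(C4)] The $a_I$ are bounded, and there is $c_0>0$ such that $f_J(t\mid z)\ge c_0$ for all $J$, all $t\in\R$ and almost all $z$.
\end{enumerate}

Condition (C2) permits covariate values for which follow-up never reaches $\tau$. In the generalized model (C3) is necessary, since $\gamma_I$ drops out of \eqref{eq:model} when $A_I\equiv0$. It places no restriction on the sign of $A_I$. Condition (C4) is used only for efficiency. It ensures that small perturbations of $\eta$ are again valid distributions, and it holds, for example, in the Frank and Clayton simulation designs of \citet{tl25}.

\section{Estimation of model parameters}

\subsection{Fitting the model}

The terms of \eqref{eq:model} can be fitted one at a time. Fix $I$, let $j=\min I$, and suppose that all earlier terms have been estimated. For $k=0,1$ define, as functions of $t_I$,
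\begin{gather*}
\hat M_I=Y_{I\setminus\{j\}}N_j+\sum_{K:\,j\in K\subsetneq I}e^{\hat\gamma_K^TZ}\int Y_I\,\dd_j\hat A_K,\qquad m^{(k)}_I=\Pn(Z^{\otimes k}\hat M_I),\\
s_I^{(k)}(\gamma)=\Pn(Z^{\otimes k}e^{\gamma^TZ}Y_I),\qquad \bar Z_I(\gamma)=\frac{s_I^{(1)}(\gamma)}{s_I^{(0)}(\gamma)},\qquad
U_I(\gamma)=m^{(1)}_I-\int\bar Z_I(\gamma)\,\dd_jm^{(0)}_I .
\end{gather*}
For $I=\{j\}$, $U_I$ is the Cox score process. For $I=\{1,2\}$, $\hat M_I$ is the martingale residual of the first margin among subjects still at risk in the second. By Proposition~\ref{prop:res}, the increments of its population version have conditional mean $-e^{\gamma_I^TZ}E(Y_I\mid Z)\,\dd_jA_I$. This is a Cox-type structure with a signed baseline. Because positive and negative parts may cancel in a single score equation, we use the whole process $U_I$. Let $r_n\to\infty$ with $r_n=o(\sqrt n)$.

\begin{algorithm}[H]
\caption{Recursive estimation. For each $I$, in the chosen order:}\label{alg:1}
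\begin{enumerate}
\item If $I$ is leading, let $\hat\gamma_I$ minimize $\int|U_I(t_I;\gamma)|^2\,dt_I$ over $|\gamma|\le r_n$. Otherwise use the estimate already obtained for its class.
\item Set $\hat A_I=-\int\dd_jm_I^{(0)}\big/s_I^{(0)}(\hat\gamma_I)$.
\end{enumerate}
\end{algorithm}

Call the result $\hat\eta$, and let $\hat L$ be the corresponding function \eqref{eq:model}. The cumulative residuals of the fit are
\[
W_J(t,z)=\Pn\{\one(Z\ge z)R_J(t;\hat L)\},\qquad J\neq\emptyset,\quad (t,z)\in\R\times\mathcal Z .
\]
Let $\hat\psi_i$ and $\hat\xi_i$ be the infinitesimal jackknife values of $\hat\eta$ and $W$. They are the derivatives at $\epsilon=0$ when $\Pn$ is replaced by $(1-\epsilon)\Pn+\epsilon\delta_{O_i}$, each minimizer being differentiated through its first-order condition.

\begin{theorem}\label{thm:initial}
Assume (C1)--(C3). There are bounded, mean-zero functions $\psi$ and $\xi$, given in \eqref{eq:psig}--\eqref{eq:xi}, such that, in the supremum norm,
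\begin{gather*}
\hat\eta-\eta=\Pn\psi+O_p(n^{-1}),\qquad W=\Pn\xi+O_p(n^{-1}),\\
\max_{i\le n}\big\{\|\hat\psi_i-\psi(O_i)\|_\infty+\|\hat\xi_i-\xi(O_i)\|_\infty\big\}=O_p(n^{-1/2}).
\end{gather*}
Moreover, $\sqrt n(\hat\eta-\eta,W)$ converges weakly to a tight centered Gaussian process.
\end{theorem}

The proof is in Appendix~\ref{app:initial}.

\subsection{Attaining the information bound}\label{sec:eff}

The process $W$ estimates zero, so any part of the error of $\hat\eta$ that it predicts can be subtracted. On each coordinate interval of $\R\times\mathcal Z$ take Lebesgue measure plus a unit mass at the left endpoint, and let $\nu$ be the product of these measures. Let $\mathbb H$ be the Hilbert space with inner product $\langle g,h\rangle=\sum_J\int g_Jh_J\,d\nu$.

\begin{algorithm}[H]
\caption{Ridge correction with penalty $\rho_n>0$}\label{alg:2}
\begin{enumerate}
\item Form the $n\times n$ matrix $G_{il}=\langle\hat\xi_i,\hat\xi_l\rangle$ and the vector $w_i=\langle\hat\xi_i,W\rangle$.
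\item Compute $\omega=(G+n\rho_n\mathrm{Id})^{-1}w$ and set $\tilde\eta=\hat\eta-\sum_{i=1}^n\omega_i\hat\psi_i$.
\end{enumerate}
\end{algorithm}

Let $\tilde S(t\mid z)$ be the survival function obtained by inserting $\tilde\eta$ in \eqref{eq:model}. Let $\mathcal X$ be the closed linear span in $L_2(P)$ of the variables $\xi_J(O;t,z)$, let $\Pi$ be the orthogonal projection on $\mathcal X$, and put $\psi^*=\psi-\Pi\psi$, coordinate by coordinate.

Regularity and efficiency have their usual meaning \citep[Chapter~25]{vdv}. They refer to the submodels
\begin{equation}\label{eq:paths}
\gamma_I+\epsilon\dot\gamma_I,\qquad a_I+\epsilon\dot a_I,\qquad \{1+\epsilon b(c,z)\}\,dP_{C,Z}(c,z),
\end{equation}
where the $\dot a_I$ and $b$ are bounded, $Eb(C,Z)=0$, and $\dot\gamma_I$ is constant on classes.

\begin{theorem}\label{thm:main}
Assume (C1)--(C3), and let $\rho_n\to0$ with $n\rho_n^3\to\infty$.
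\begin{enumerate}
\item[(i)] Each coordinate of $\tilde\eta$ is asymptotically linear, with influence function the corresponding coordinate of $\psi^*$. The process $\sqrt n(\tilde\eta-\eta)$ converges weakly, in the supremum norm, to a tight centered Gaussian process whose covariance is no larger than that in Theorem~\ref{thm:initial}.
\item[(ii)] If (C4) also holds, $\psi^*$ is the efficient influence function. The estimator $\tilde\eta$ is regular and semiparametrically efficient, and so is $\tilde S$ as a process on $\R\times\mathcal Z$. The bound is the same in the model in which the law of $(C,Z)$ is known.
\end{enumerate}
\end{theorem}

Part (i) is proved in Appendix~\ref{app:ridge}. Part (ii) rests on the next result, and both are proved in Appendix~\ref{app:span}. Let $\mathcal T$ be the closure in $L_2(P)$ of the scores of \eqref{eq:paths} with $b=0$. Let $\mathcal H$ be the closed linear span of the variables $\one(Z\ge z)R_J(t)$.

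\begin{proposition}\label{prop:span}
Under (C1)--(C4), every coordinate of $\psi$ lies in $\mathcal H$, and $\mathcal H=\mathcal T\oplus\mathcal X$ is an orthogonal direct sum.
\end{proposition}

Thus the part of $\psi$ that is orthogonal to the scores is exactly the part that the residuals can predict. The efficient influence function never has to be computed, and no density or censoring probability is estimated.

\subsection{Variance estimates}

For each coordinate of $\eta$, define the ridge residuals
\[
(\tilde\psi_1,\ldots,\tilde\psi_n)^T=n\rho_n(G+n\rho_n\mathrm{Id})^{-1}(\hat\psi_1,\ldots,\hat\psi_n)^T .
\]

\begin{proposition}\label{prop:var}
Under the assumptions of Theorem~\ref{thm:main}(i), for any finite set of coordinates, $n^{-1}\sum_i\tilde\psi_i\tilde\psi_i^T$ converges in probability to $E(\psi^*\psi^{*T})$.
\end{proposition}

The proof is in Appendix~\ref{app:ridge}. Wald intervals for coordinates with positive limiting variance therefore have asymptotically exact coverage.

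\subsection{Additional considerations}

\begin{remark}
The dependence may change sign. For example, take $d=2$, $\tau=(1,1)$, unit baseline hazards and $A_{\{1,2\}}=\kappa\sin(2\pi t_1)\sin(2\pi t_2)$. For any given coefficients, (C3) and (C4) hold when $\kappa\ne0$ is small. No single link function of the pseudo-observation approach applies across this window.
\end{remark}

\begin{remark}
With $p=0$, \eqref{eq:model} is only the decomposition of $\log S$ into interactions. Step 1 of Algorithm~\ref{alg:1} and (C3) are then void. Under (C4), Theorem~\ref{thm:main} gives an efficient nonparametric estimator of a $d$-variate survival function. The censoring times need be neither discrete nor observed.
\end{remark}

\section{Discussion}

The Lehmann models admit an estimator with the two properties that motivated this work, in any dimension. The construction relies on the residuals being affine in $\log S$, which lets a $\sqrt n$-consistent estimate of the cumulative functions $A_I$ stand in for estimates of their densities.

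Some questions remain. We have not proved efficiency without (C4). It fails, for instance, where a failure density vanishes or is unbounded, and there we obtain only part (i) of Theorem~\ref{thm:main}. When the model is trusted at only a few time points, our results do not apply, and pseudo-observations keep their role. The estimate $\tilde S$ need not be monotone in a finite sample. Finally, the results are asymptotic and we report no simulations. Any sequence such as $\rho_n=n^{-1/4}$ is covered by the theory, but the practical choice of the penalty, and the cost of computing $G$ when $d$ or $p$ is large, require numerical study.

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Functions of bounded variation and the residuals}\label{app:bv}

For $u\in\prod_j(\{-1\}\cup[0,\tau_j))$ let $e_u(t)=\prod_j\one(u_j<t_j)$. Let $\B$ be the space of functions $f=\int e_u\,\mu_f(du)$, where $\mu_f$ is a finite signed measure, and let $\|f\|_\B$ be the total variation of $\mu_f$. These are the left-continuous functions of bounded Hardy--Krause variation. The same definition applies, after translation, on any box; we denote its dimension by $m$.

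For disjoint $K,K'$, the mixed integral $\Phi(f,g)=\int\dd_Kf\,\dd_{K'}g$ is $\iint\Phi(e_u,e_v)\,\mu_f(du)\mu_g(dv)$, where
\[
\Phi(e_u,e_v)(t)=\prod_{j\in K}\one(v_j<u_j<t_j)\prod_{j\in K'}\one(u_j<v_j<t_j)\prod_{j\notin K\cup K'}\one(u_j\vee v_j<t_j).
\]
The case $K=K'=\emptyset$ is the pointwise product.

\begin{lemma}\label{lem:bv}
(a) $\|\Phi(f,g)\|_\B\le\|f\|_\B\|g\|_\B$, and
\[
\|\Phi(f,g)\|_\infty\le2^m\min\big(\|f\|_\B\|g\|_\infty,\ \|f\|_\infty\|g\|_\B\big).
\]
(b) If $f\ge c>0$ and $\|f\|_\B\le M$, then $\|1/f\|_\B$ is bounded in terms of $c$, $M$ and $m$.
\end{lemma}

\begin{proof}
(a) The function $\Phi(e_u,e_v)$ is either $0$ or $e_{u\vee v}$, which gives the first bound. For fixed $u$ and $t$ it is the indicator of a rectangle in $v$. The $\mu_g$-measure of a rectangle is a signed sum of at most $2^m$ values or one-sided limits of $g$. This and symmetry give the second bound.

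(b) Put $g=1-f/M$, so that $0\le g\le q=1-c/M$ and $\|g\|_\B\le2$. The norm of $g^k$ is the sum, over the $2^m$ faces through the origin, of the supremum over grids of the summed absolute mixed differences. By the discrete Leibniz rule, a mixed difference of $g^k$ is a sum of at most $k^m$ products. In each product at most $m$ factors are differenced, in disjoint sets of coordinates. A differenced factor is bounded by the $|\mu_g|$-mass of the slab over its cell, and every other factor by $q$. Hence $\|g^k\|_\B\le(4k)^mq^{k-m}$ for $k\ge m$, and $1/f=M^{-1}\sum_kg^k$ converges in $\B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Let $j=\min J$. Applying the Leibniz rule to $\partial_jS=S\,\partial_jL$ gives
\begin{equation}\label{eq:leib}
f_J=\sum_{K\subset J\setminus\{j\}}(-1)^{|J\setminus K|}f_K\,\partial_{J\setminus K}L .
\end{equation}
This is immediate for smooth $a_I$. In integrated form it extends to integrable $a_I$ by approximation in $L_1$, because $\Phi$ and $L\mapsto e^L$ are continuous on $\B$. Throughout, we use the versions of $f_J$ defined by \eqref{eq:leib}, with $\partial_KL$ obtained by integrating the $a_I$, $I\supset K$, over the coordinates $I\setminus K$. Conditional independence and continuity of $S$ give
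\begin{equation}\label{eq:mean}
E\{\dd_KH_K(t)\mid C=c,Z=z\}=\one(t\le c)f_K(t\mid z)\,dt_K .
\end{equation}
Insert \eqref{eq:mean} in \eqref{eq:res} and apply \eqref{eq:leib}.
\end{proof}

\section{Expansions with uniform remainders}\label{app:calc}

A \emph{kernel} of order $k\in\{1,2\}$ is a measurable function $\kappa(o_1,\ldots,o_k;t)$ whose $\B$-norm in $t$ is bounded uniformly in the $o$'s. Vectors are treated coordinatewise and numbers as constant functions. Call a sequence $Q_n$ of possibly random probability measures \emph{admissible} if
\[
\|(Q_n-P)^{\otimes k}\kappa\|_\infty=O_p(n^{-k/2})\quad\text{for every kernel of order }k=1,2 .
\]
A deterministic sequence within $O(n^{-1/2})$ of $P$ in total variation is admissible.

\begin{lemma}\label{lem:emp}
For a kernel $\kappa$, the class $\{\kappa(\cdot\,;t)\}$ has $L_2(Q)$ covering numbers $O(\epsilon^{-2m})$, uniformly in $Q$. The sequence $\Pn$ is admissible.
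\end{lemma}

\begin{proof}
Let $b_j(o;s)=|\mu_{\kappa(o)}|\{u:u_j<s\}$. This is bounded and nondecreasing in $s$, and
\[
|\kappa(o;t)-\kappa(o;t')|\le\sum_j|b_j(o;t_j)-b_j(o;t_j')| .
\]
Cut axis $j$ into $O(1/\epsilon)$ sets on which $Qb_j$ varies by at most $\epsilon$. This gives $L_1(Q)$ covering numbers $O(\epsilon^{-m})$, and boundedness gives the $L_2$ statement.

By \citet[Corollary~4]{sherman}, for a bounded class of degenerate functions of $k$ arguments with polynomial uniform covering numbers, the supremum of the associated U-statistics is $O_p(n^{-k/2})$. Apply this to $\kappa$ centered in each argument, which is again a kernel. For $k=2$ the diagonal terms add $O(1/n)$.
\end{proof}

In particular, a kernel of order one defines a Donsker class \citep[Theorem~2.5.2]{vw}. Left-continuity makes all the suprema measurable.

Let $F(Q)\in\B$ be a statistic, and let $F'(o;Q)$ be its derivative in the direction $\delta_o-Q$, computed by the chain rule. Call $F$ \emph{smooth} if $F'=F'(\cdot\,;P)$ is a mean-zero kernel and, for every admissible sequence,
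\begin{gather*}
\|F(Q_n)\|_\B=O_p(1),\qquad\|F(Q_n)-F(P)-Q_nF'\|_\infty=O_p(n^{-1}),\\
\sup_o\|F'(o;Q_n)-F'(o)\|_\infty=O_p(n^{-1/2}).
\end{gather*}
It is enough that $F(Q_n)$ be defined with probability tending to one. Smoothness is clearly preserved by linear combinations, by restriction to a face or a point, and by adding or integrating out coordinates.

\begin{lemma}\label{lem:calc}
The following statistics are smooth.
\begin{enumerate}
\item[(a)] $Q\{g(\vartheta(Q),Z)\kappa\}$, where $g$ is twice continuously differentiable, $\kappa$ is a kernel of order one, and $\vartheta$ is a smooth vector-valued statistic.
\item[(b)] $\Phi(F_1,F_2)$, where $F_1$ and $F_2$ are smooth.
\item[(c)] $1/F$, where $F$ is smooth and $\inf F(P)>0$.
\item[(d)] A root $\gamma(Q)$ of $V(\gamma;Q)=0$ that converges in probability to $\gamma_0$ along every admissible sequence. Here $V$, $\partial_\gamma V$ and $\partial^2_\gamma V$ are smooth as functions of $\gamma$ on a box around $\gamma_0$, $V'(o;\gamma,P)$ is Lipschitz in $\gamma$ uniformly in $o$, $V(\gamma_0;P)=0$, and $\partial_\gamma V(\gamma_0;P)$ is nonsingular.
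\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivative is $g\kappa(o)-Q(g\kappa)+Q(\kappa\,\partial_\vartheta g)\vartheta'(o;Q)$. The bounds follow by expanding $g$ to second order in $\vartheta$, since $\vartheta(Q_n)-\vartheta(P)$ and $(Q_n-P)(\kappa\,\partial_\vartheta g)$ are both $O_p(n^{-1/2})$.

(b) Write $D_l=F_l(Q_n)-F_l(P)=Q_nF_l'+E_l$, with $\|E_l\|_\infty=O_p(n^{-1})$. The increment of $\Phi(F_1,F_2)$, less its linear term, is
\[
\Phi\{E_1,F_2(Q_n)\}+\Phi\{F_1(P)+Q_nF_1',E_2\}+(Q_n-P)^{\otimes2}\Phi(F_1',F_2').
\]
The first two terms are $O_p(n^{-1})$ by Lemma~\ref{lem:bv}(a). The third is $O_p(n^{-1})$ because $\Phi\{F_1'(o_1),F_2'(o_2)\}$ is a kernel of order two. The derivative is $\Phi\{F_1'(o;Q),F_2(Q)\}+\Phi\{F_1(Q),F_2'(o;Q)\}$. The error in its first summand is
\[
\Phi\{F_1'(o;Q_n)-F_1'(o),F_2(Q_n)\}+\Phi\{F_1'(o),D_2\},
\]
which is $O_p(n^{-1/2})$ uniformly in $o$ by the same lemma. The second summand is symmetric.

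(c) Expand $1/x$ pointwise, and use Lemma~\ref{lem:bv}(b) for the $\B$-norms. The derivative is $-F'/F^2$.

(d) With $\gamma_n=\gamma(Q_n)$,
\[
0=V(\gamma_0;Q_n)+\partial_\gamma V(\gamma_0;Q_n)(\gamma_n-\gamma_0)+O_p(|\gamma_n-\gamma_0|^2).
\]
This gives first $\gamma_n-\gamma_0=O_p(n^{-1/2})$ and then the expansion with remainder $O_p(n^{-1})$. The derivative is $-\partial_\gamma V(\gamma_n;Q_n)^{-1}V'(o;\gamma_n,Q_n)$, and both factors are within $O_p(n^{-1/2})$ of their values at $(\gamma_0,P)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:initial}}\label{app:initial}

Run Algorithm~\ref{alg:1} with a general $Q$ in place of $\Pn$. We show by induction that $\hat\gamma_I$ and $\hat A_I$ are smooth and equal $\gamma_I$ and $A_I$ at $Q=P$, for $n$ large. Fix $I$, put $j=\min I$, and drop the subscript $I$ from $m^{(k)},s^{(k)},\bar Z$ and $U$.

By the induction hypothesis and Lemma~\ref{lem:calc}(a,b), $m^{(0)}$ and $m^{(1)}$ are smooth. Treat $\gamma$ as a further set of coordinates, ranging over any fixed box. By (C2) and Lemma~\ref{lem:calc}, $s^{(k)}$, $1/s^{(0)}$, $\bar Z$, $U$ and their $\gamma$-derivatives are smooth. Write $s_0=s^{(0)}(\gamma_I;P)$ and $\bar z=\bar Z(\gamma_I;P)$. Proposition~\ref{prop:res}, applied to $R_{\{j\}}$ on the face $t_{I^c}=0$, gives
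\begin{equation}\label{eq:pop}
\dd_jm^{(0)}(P)=-s_0\,\dd_jA_I,\qquad \dd_jm^{(1)}(P)=-\bar z s_0\,\dd_jA_I .
\end{equation}
The matrix $\Sigma(t;\gamma)=\partial_\gamma\bar Z(t;\gamma,P)$ is the covariance of $Z$ under the weight $e^{\gamma^TZ}Y_I(t)$. This weight is bounded, and is bounded below on $\{X=\tau\}$. By (C2), $\Sigma$ is therefore positive definite, uniformly in $t$ and in bounded $\gamma$.

\emph{Consistency.} Let $I$ be leading and $Q_n$ admissible. When $t_j$ increases and the risk set loses a fraction $\pi$ of its weight, $\bar Z$ moves by at most $\pi\,\mathrm{diam}(\mathcal Z)\le-\log(1-\pi)\,\mathrm{diam}(\mathcal Z)$. Hence the variation of $\bar Z(\gamma;Q_n)$ in $t_j$ is at most a constant times
\[
\log\{\sup s^{(0)}(\gamma;Q_n)/\inf s^{(0)}(\gamma;Q_n)\}=O_p(1)(1+|\gamma|).
\]
Integration by parts and \eqref{eq:pop} now give, uniformly in $t$ and $|\gamma|\le r_n$,
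\begin{equation}\label{eq:U}
U(\gamma;Q_n)=\int\{\bar Z(\gamma;Q_n)-\bar z\}s_0\,\dd_jA_I+O_p(r_n/\sqrt n).
\end{equation}
Fix $\epsilon>0$, and let $\gamma=\gamma_I+uv$ with $|v|=1$ and $u\ge\epsilon$. The function $v^T\bar Z(\gamma_I+uv;Q_n)$ is nondecreasing in $u$. At $u=\epsilon$ it converges uniformly in $(t,v)$ to its value under $P$, which exceeds $v^T\bar z$ by a positive constant. So, with probability tending to one, $v^TU(\gamma;Q_n)$ is uniformly within $o_p(1)$ of the set
\[
\Big\{\int g\,\dd_jA_I:\ g\text{ measurable},\ c_1\le g\le c_2\Big\},
\]
for some constants $0<c_1<c_2$. This set is weakly compact in $L_2(dt_I)$, being the image of a weak-$*$ compact subset of $L_\infty$. It does not contain zero, since $g\,\partial_jA_I=0$ almost everywhere would contradict (C3). Its distance from zero is therefore positive. The criterion at $\gamma_I$ is $o_p(1)$, so $\hat\gamma_I(Q_n)\to\gamma_I$ in probability. At $Q=P$ there is no remainder in \eqref{eq:U}, and the same argument shows that $\gamma_I$ is the only zero of the criterion.

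\emph{Expansion.} With probability tending to one, $\hat\gamma_I$ solves $V=\int(\partial_\gamma U)^TU\,dt_I=0$. At $(\gamma_I,P)$ we have $U=0$ and $\partial_\gamma V=\int B^TB\,dt_I$, where $B=\int\Sigma(\gamma_I)s_0\,\dd_jA_I$. If $Bv=0$ almost everywhere with $v\ne0$, then $\partial_jA_I=0$ almost everywhere, contrary to (C3). So $\partial_\gamma V$ is nonsingular. The kernel $V'$ has bounded $\gamma$-derivatives, and Lemma~\ref{lem:calc}(d) shows that $\hat\gamma_I$ is smooth. For leading and other $I$ alike, $\hat A_I$ is then smooth by parts (a)--(c), and $\hat A_I(P)=A_I$ by \eqref{eq:pop}. This completes the induction.

Each $W_J$ is a linear combination of $Q\{\one(Z\ge z)H_J\}$ and of mixed integrals of $Q\{\one(Z\ge z)e^{\hat\gamma_I^TZ}H_K\}$ with $\hat A_I$. It is thus smooth, and it vanishes at $P$ by Proposition~\ref{prop:res}. The theorem follows from Lemma~\ref{lem:emp}.\qed

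\medskip
We record three consequences for later use.

First, the argument applies at every law satisfying (C1)--(C3). At each such law the algorithm returns the true parameter, and $W=0$.

Second, $\hat A_I(Q)$, and hence its derivative, vanishes whenever $t_k=0$ for some $k\in I$. This is clear for $k=j$. For $k\ne j$, induction shows that at $t_k=0$,
\[
\hat M_I=\hat M_{I\setminus\{k\}}+e^{\hat\gamma_{I\setminus\{k\}}^TZ}\int Y_{I\setminus\{k\}}\,\dd_j\hat A_{I\setminus\{k\}},
\]
and the right side has $Q$-mean zero by the definition of $\hat A_{I\setminus\{k\}}$.

Third, the chain rule gives the influence functions. For a direction $\dot\eta=(\dot\gamma_I,\dot A_I)$ put
\[
\dot L_I[\dot\eta](t\mid z)=e^{\gamma_I^Tz}\{\dot A_I(t_I)+A_I(t_I)z^T\dot\gamma_I\},\qquad \dot L[\dot\eta]=\sum_I\dot L_I[\dot\eta].
\]
Let $R^{\rm lin}_J(t;\cdot)=R_J(t;\cdot)-H_J(t)$ be the linear part of \eqref{eq:res}. Below, $o$ is fixed, $z_o$ is its covariate, and $E$ is over an independent $O$. On the face $t_{I^c}=0$ let
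\[
\zeta^{(k)}(o)=z_o^{\otimes k}R_{\{j\}}(o)+\sum_{K:\,j\in K\subsetneq I}E\Big\{Z^{\otimes k}\int Y_I\,\dd_j\dot L_K[\psi(o)](\cdot\mid Z)\Big\}.
\]
Then, with the first formula applying to leading $I$,
\begin{align}
\psi_{\gamma_I}&=-\Big(\int B^TB\,dt_I\Big)^{-1}\int B^T\Big\{\zeta^{(1)}-\int\bar z\,\dd_j\zeta^{(0)}\Big\}dt_I,\label{eq:psig}\\
\psi_{A_I}&=-\int s_0^{-1}\,\dd_j\zeta^{(0)}-\psi_{\gamma_I}^T\int\bar z\,\dd_jA_I,\label{eq:psiA}\\
\xi_J(o;t,z)&=\one(z_o\ge z)R_J(o;t)+E\big\{\one(Z\ge z)R_J^{\rm lin}(t;\dot L[\psi(o)])\big\}.\label{eq:xi}
\end{align}

\section{Proofs of Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:var}}\label{app:ridge}

Write $\rho=\rho_n$ and let $\iota$ index the coordinates of $\eta$. Define the bounded operator $\Xi:\mathbb H\to L_2(P)$ by $\Xi h=\langle h,\xi\rangle$. If $\phi$ is orthogonal to its range, then $E(\phi\xi_J)=0$ $\nu$-almost everywhere. By left-continuity and the atoms of $\nu$, this holds everywhere. So the closure of the range is $\mathcal X$.

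Put $h_\iota=(\Xi^*\Xi+\rho)^{-1}\Xi^*\psi_\iota$. By the spectral theorem, the map $\psi_\iota\mapsto h_\iota$ has norm at most $\rho^{-1/2}$, the map $\psi_\iota\mapsto\Xi h_\iota$ is a contraction, and $\Xi h_\iota\to\Pi\psi_\iota$ in $L_2(P)$ as $\rho\to0$.

The empirical counterpart is $\hat h_\iota=(\hat\Omega+\rho)^{-1}\hat q_\iota$, where
\[
\hat\Omega=n^{-1}\sum_i\hat\xi_i\otimes\hat\xi_i,\qquad\hat q_\iota=n^{-1}\sum_i\hat\psi_{i\iota}\hat\xi_i .
\]
The dual form of ridge regression gives $\tilde\eta_\iota=\hat\eta_\iota-\langle\hat h_\iota,W\rangle$ and $\tilde\psi_{i\iota}=\hat\psi_{i\iota}-\langle\hat h_\iota,\hat\xi_i\rangle$. Products of kernels are kernels. Hence Theorem~\ref{thm:initial} and Lemma~\ref{lem:emp} show that $\|\hat\Omega-\Xi^*\Xi\|$ and $\sup_\iota\|\hat q_\iota-\Xi^*\psi_\iota\|$ are $O_p(n^{-1/2})$. Therefore, uniformly in $\iota$,
\[
\hat h_\iota-h_\iota=(\hat\Omega+\rho)^{-1}\{\hat q_\iota-\Xi^*\psi_\iota-(\hat\Omega-\Xi^*\Xi)h_\iota\}=O_p(n^{-1/2}\rho^{-3/2})=o_p(1).
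\]
Since $W=\Pn\xi+O_p(n^{-1})=O_p(n^{-1/2})$, it follows that
\[
\sup_\iota\big|\sqrt n(\tilde\eta_\iota-\eta_\iota)-\sqrt n\,\Pn(\psi_\iota-\Xi h_\iota)\big|=o_p(1).
\]
The variables $\Xi h_\iota-\Pi\psi_\iota$ are nonrandom functions of $O$, have mean zero, and tend to zero in $L_2(P)$. This proves asymptotic linearity with influence function $\psi_\iota^*$. The covariance inequality holds because $\Pi$ is an orthogonal projection.

It remains to prove tightness. Let $\sigma(\iota,\iota')=\|\psi_\iota-\psi_{\iota'}\|_2$, a semimetric with polynomial covering numbers by Lemma~\ref{lem:emp}. The function $g=\Xi(h_\iota-h_{\iota'})$ satisfies $\|g\|_2\le\sigma$ and $\|g\|_\infty\lesssim\rho^{-1/2}\sigma$. Because $n\rho\to\infty$, Bernstein's inequality bounds the exponential Orlicz norm of $\sqrt n\,\Pn g$ by a constant times $\sigma$, uniformly in $n$. The chaining inequality of \citet[Theorem~2.2.4]{vw} then makes $\sqrt n\,\Pn\Xi h_\iota$ asymptotically $\sigma$-equicontinuous. The same holds for $\sqrt n\,\Pn\psi_\iota$, by the Donsker property. This proves (i).

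The bounds above also give $\max_i|\tilde\psi_{i\iota}-(\psi_\iota-\Xi h_\iota)(O_i)|=o_p(1)$, and Markov's inequality gives $\Pn(\Xi h_\iota-\Pi\psi_\iota)^2=o_p(1)$. Proposition~\ref{prop:var} follows from the law of large numbers.\qed

\section{Proofs of Proposition~\ref{prop:span} and Theorem~\ref{thm:main}(ii)}\label{app:span}

\subsection{The scores}

By (C4), along \eqref{eq:paths} all the $f_J$ stay positive for small $|\epsilon|$. They thus define a law of $T$, up to its irrelevant behavior beyond $\tau$, and the resulting law $P_\epsilon$ satisfies (C1)--(C3). Given $(C,Z)$, the likelihood of $O$ is $f_J(X\mid Z)$ with $J=\{j:\Delta_j=1\}$. Hence $dP_\epsilon/dP=1+\epsilon\ell+O(\epsilon^2)$ uniformly, where
\[
\ell=\ell(\dot\eta)+E(b\mid O),\qquad \ell(\dot\eta)=\frac{\dot f_J}{f_J}(X\mid Z),\qquad \dot f_J=\sum_{K\subset J}(-1)^{|K|}f_{J\setminus K}\,\partial_K\dot L[\dot\eta].
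\]
Let $\|\dot\eta\|^2=\sum_I(|\dot\gamma_I|^2+\|\dot a_I\|_2^2)$. By (C4) and the Cauchy--Schwarz inequality,
\[
E\{\ell(\dot\eta)^2\mid C=c,Z=z\}=\sum_J\int_{[0,c_J)}\frac{\dot f_J^2}{f_J}(t_J,c_{J^c}\mid z)\,dt_J\lesssim\|\dot\eta\|^2 .
\]
So $\ell(\dot\eta)$ extends continuously, with values in $\mathcal T$, to all directions with $\dot a_I\in L_2$.

The sequence $P_{1/\sqrt n}$ is admissible, and at $P_\epsilon$ the algorithm returns $\eta+\epsilon\dot\eta$ and $W=0$. Smoothness of $\hat\eta$ and $W$ therefore gives
\begin{equation}\label{eq:grad}
E(\psi\ell)=\dot\eta,\qquad E(\xi\ell)=0 .
\end{equation}
In particular $\mathcal T\perp\mathcal X$. Differentiating the identity of Proposition~\ref{prop:res} along the path gives
\begin{equation}\label{eq:score}
E\{\ell(\dot\eta)\one(Z\ge z)R_J(t)\}=-E\{\one(Z\ge z)R_J^{\rm lin}(t;\dot L[\dot\eta])\}.
\end{equation}
By continuity, \eqref{eq:score} holds whenever $\dot a_I\in L_2$ for all $I$.

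\subsection{Proof of Proposition~\ref{prop:span}}

Let $\nu_K$ be the product of the factors of $\nu$ for the time coordinates $K$. By a monotone class argument, $\mathcal H$ contains $g(Z)R_J(t)$ and $\int w(t,Z)\,\dd_JR_J\,d\nu_{J^c}$ for all bounded measurable $g$ and $w$. In this subsection, integrals extend over the whole window.

\emph{Step 1: $\psi$ and $\xi$ have coordinates in $\mathcal H$.} Let $\chi\perp\mathcal H$. Then $E\{\chi g(Z)R_J\}$ is the zero element of $\B$. Formulas \eqref{eq:psig} and \eqref{eq:psiA} are linear in these residuals and in earlier coordinates of $\psi$. Hence $E(\chi\psi)=0$ by induction on $I$, and then $E(\chi\xi)=0$ by \eqref{eq:xi}.

\emph{Step 2: $\mathcal T\subset\mathcal H$.} Take a bounded direction $\dot\eta$. By M\"obius inversion,
\[
\ell(\dot\eta)=\sum_Kg_K(X,Z)\prod_{j\in K}\Delta_j,\qquad g_K=\sum_{J\subset K}(-1)^{|K\setminus J|}\dot f_J/f_J .
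\]
For $J\subset K$, the functions $f_J$ and $\dot f_J$ involve derivatives of $L$ and $\dot L$ only in coordinates of $K$. By (C4), $g_K$ is therefore absolutely continuous in $t_{K^c}$, with bounded mixed derivatives of order at most one in each of these coordinates. That is,
\[
g_K(t,z)=\int_{u\le t_{K^c}}w_K(t_K,u,z)\,\nu_{K^c}(du)
\]
for a bounded measurable $w_K$. Consequently
\[
\ell(\dot\eta)=\sum_K\int w_K\,\dd_KH_K\,d\nu_{K^c}.
\]
Use \eqref{eq:res} to replace $\dd_JH_J$ by $\dd_JR_J$ plus terms in $\dd_KH_K$ with $K\subsetneq J$, starting from the largest $J$. The new terms have the same form, because $\partial_{J\setminus K}L$ is bounded and Lebesgue measure has a bounded density with respect to $\nu_{J\setminus K}$. We arrive at
\[
\ell(\dot\eta)=\sum_{J\ne\emptyset}\int w_J^\circ\,\dd_JR_J\,d\nu_{J^c}+\int w_\emptyset^\circ H_\emptyset\,d\nu_{\{1,\ldots,d\}},
\]
with bounded $w_J^\circ$, as an identity between functions of $O$. Now fix $z$ and \emph{any} $c\in\R$, and take the expectation with $T\sim S(\cdot\mid z)$ censored at $c$. The score and the residuals have mean zero. Hence
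\[
\int_{t\le c}w_\emptyset^\circ(t,z)S(t\mid z)\,d\nu_{\{1,\ldots,d\}}(t)=0\quad\text{for all }c\in\R .
\]
So $w_\emptyset^\circ(\cdot,z)=0$ almost everywhere, and $\ell(\dot\eta)\in\mathcal H$.

\emph{Step 3: if $\phi\perp\mathcal X$, the direction $\dot\eta=E(\phi\psi)$ has densities $\dot a_I\in L_2$.} A priori we know only that $\dot A_I\in\B$ and that it vanishes when a coordinate in $I$ is zero. Write $\dot L=\dot L[\dot\eta]$. By \eqref{eq:xi}, orthogonality to $\mathcal X$ means that, for all $J$, $t$ and $z$,
\begin{equation}\label{eq:orth}
E\{\phi\,\one(Z\ge z)R_J(t)\}=-E\{\one(Z\ge z)R_J^{\rm lin}(t;\dot L)\}.
\end{equation}
Let $\bar G(t\mid z)=\Pr(C\ge t\mid Z=z)$. By \eqref{eq:mean} and left-continuity, for almost every $z$ we have, for all $J$ and $t_{J^c}$, the following identity between measures in $t_J$:
\begin{equation}\label{eq:tri}
\dd_JE(\phi R_J\mid Z=z)=\sum_{K\subset J\setminus\{\min J\}}(-1)^{|J\setminus K|}\,\bar Gf_K\,dt_K\;\dd_{J\setminus K}\dot L .
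\end{equation}
By (C2), we can fix one such $z$ at which (C4) holds, $\bar G(\tau\mid z)>0$ and $E(\phi^2\mid Z=z)<\infty$. We claim that, for bounded measurable $w(t_J)$,
\begin{equation}\label{eq:claim}
\Big|\int w\,\dd_J\dot L(\cdot\mid z)\Big|\lesssim\|w\|_{L_2(dt_J)},\quad\text{uniformly in }t_{J^c}.
\end{equation}
Argue by induction on $|J|$. The $f_K$ and $\partial_KL$ are bounded, so \eqref{eq:res} and \eqref{eq:mean} give $E\{(\int w\,\dd_JR_J)^2\mid Z=z\}\lesssim\|w\|_2^2$. The left side of \eqref{eq:tri} thus satisfies the bound in \eqref{eq:claim}. Each term with $K\ne\emptyset$ satisfies it as well, by the induction hypothesis for $J\setminus K$ and the Cauchy--Schwarz inequality in $t_K$. The remaining term is $\pm\bar GS\,\dd_J\dot L$, and $\bar GS$ is bounded away from zero on $\R$. Replacing $w$ by $w/(\bar GS)$ proves the claim.

At $t_{J^c}=0$ we have $\dd_J\dot L=e^{\gamma_J^Tz}(\dd_J\dot A_J+z^T\dot\gamma_J\,a_J\,dt_J)$. By \eqref{eq:claim}, $\dd_J\dot A_J$ has a density in $L_2$, and $\dot A_J$ is the integral of this density.

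\emph{Step 4.} By Steps 1 and 2, $\mathcal T\oplus\mathcal X\subset\mathcal H$. Let $\phi\in\mathcal H$ be orthogonal to $\mathcal X$, and take $\dot\eta$ from Step 3. Then $\ell(\dot\eta)\in\mathcal T\subset\mathcal H$. Comparing \eqref{eq:score} with \eqref{eq:orth} shows that $\phi-\ell(\dot\eta)$ is orthogonal to $\mathcal H$. It also belongs to $\mathcal H$, so $\phi=\ell(\dot\eta)\in\mathcal T$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

By \eqref{eq:grad}, $E(\psi^*\ell)=\dot\eta$ for every score $\ell$ of \eqref{eq:paths}, so $\psi^*$ is a gradient of $\eta$. By Proposition~\ref{prop:span}, its coordinates lie in $\mathcal T$. It is therefore the efficient influence function, both for the full tangent set and for the smaller one with $b=0$.

We conclude with three standard facts \citep[Lemma~25.23 and Theorems~25.48, 25.47]{vdv}. An estimator that is asymptotically linear in the efficient influence function is regular and attains the convolution bound. Efficiency of every coordinate, together with a tight weak limit, gives efficiency in the supremum norm. Efficiency is preserved by Hadamard differentiable maps. The first two apply to $\tilde\eta$ by part (i), and the third applies to the map $\eta\mapsto S$.\qed

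\end{document}
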